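# Periodicity of a Family of Linear Fractional Recurrences with Nonnegative Coefficients

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

This paper determines the recurrences
$$x_{n+k}=\frac{A_0+A_1x_n+\cdots+A_kx_{n+k-1}}{B_0+B_1x_n+\cdots+B_kx_{n+k-1}},\qquad A_i,B_i\ge 0,$$
all of whose positive solutions have a common period. Up to rescaling and interleaving there are five, with periods 1, 2, 5, 6 and 8. This was known for $k\le5$ and $k=7,9,11$, and the general case is Problem 11 in Gasull's list of open problems. The behavior of the recurrence at infinity gives an auxiliary piecewise-linear map of $\mathbb R^k$, which acts on rays. We analyze its return map on a sector adjoining a periodic ray. An identity between the rotation numbers at the fixed point shows that this analysis covers every candidate.

## 1. Introduction

We consider the family of recurrences of order $k\ge1$ given by
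$$x_{n+k}=\frac{A_0+A_1x_n+\cdots+A_kx_{n+k-1}}{B_0+B_1x_n+\cdots+B_kx_{n+k-1}},\tag{1.1}$$
in which all coefficients are nonnegative, and neither numerator nor denominator vanishes identically. Its positive solutions are the orbits of the map
$$F(x_0,\dots,x_{k-1})=(x_1,\dots,x_k)$$
of the orthant $(0,\infty)^k$. The recurrence is *periodic* if $F^{(p)}=I$ for some $p\ge1$. There are five classical examples:
$$x_{n+1}=x_n,\qquad x_{n+1}=\frac1{x_n},\qquad x_{n+2}=\frac{x_{n+1}}{x_n},$$
$$x_{n+2}=\frac{1+x_{n+1}}{x_n},\qquad x_{n+3}=\frac{1+x_{n+1}+x_{n+2}}{x_n}.\tag{1.2}$$
Their periods are 1, 2, 6, 5 and 8. The last two are named after Lyness and Todd, see [Ly]. Each example produces others, by rescaling the unknown and by interleaving $\ell$ independent solutions. The problem is whether (1.1) contains any further periodic recurrences. In this paper we show that it does not.

Our starting point is the work of Lagarias and Rains [LR] on the homogeneous piecewise-linear recurrences
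$$X_{n+2}=\max(aX_{n+1},\,bX_{n+1})-X_n .$$
They decide periodicity by looking next to a periodic ray. There the return map is linear on a sector, and it is the identity, a shear, or hyperbolic. Only the first alternative allows a periodic map, and it then fixes the period of the whole map. (Their periodicity criterion was found earlier by Beardon, Bullett and Rippon [BBR].) The case $(a,b)=(1,0)$ is the limit of the Lyness recurrence on a logarithmic scale. We carry their argument over to the corresponding limits of (1.1), in every dimension.

The problem has been attacked from several directions. In 2001 Csörnyei and Laczkovich [CL] classified the periodic recurrences
$$x_nx_{n+k}=a_0+a_1x_{n+1}+\cdots+a_{k-1}x_{n+k-1}\tag{1.3}$$
with complex coefficients, assuming that $a_1,\dots,a_{k-1}$ are all nonzero. The passage from (1.3) to a piecewise-linear recurrence comes from their paper.

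In 2004 Cima, Gasull and Mañosas [CGM1] took up the whole family (1.1), where coefficients may vanish. They proved that (1.2) accounts for all periodic cases when $k\in\{1,2,3,4,5,7,9,11\}$. In 2020 Gasull [Ga, Problem 11] listed the general case as open, and we know of no later progress on it. The difficulty is that the pattern of nonzero coefficients is arbitrary, so that there is no single piecewise-linear map to study.

Two further comments place the result. First, the sign condition matters. Bedford and Kim [BK] found recurrences of the form (1.1) with complex coefficients and period $4k$. Second, testing periodicity by the vanishing of normal form coefficients is an established method, see Cima, Gasull and Mañosa [CGM2]. What is new in our use of it is that the cubic conditions can be solved in closed form for every $k$, in a way that detects the pattern of nonzero coefficients.

**Notation.** We write $F^{(n)}$ for the $n$-th iterate of $F$. The shift on sequences is $(E\xi)_n=\xi_{n+1}$. Sums over $i$ run from $1$ to $k-1$.

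## 2. Summary of Results

An elementary argument (Lemma 5.1) reduces the problem to recurrences of the form (1.3). The *support* of (1.3) is
$$S=\{\,i:\ 1\le i\le k-1,\ a_i\ne0\,\}.$$
We call (1.3) *primitive* if $S$ is nonempty and $\gcd(S\cup\{k\})=1$.

In §3 we study the piecewise-linear recurrence
$$X_n+X_{n+k}=\max\Big(0,\ \max_{i\in S}X_{n+i}\Big),\tag{2.1}$$
and its map $T_S(X_0,\dots,X_{k-1})=(X_1,\dots,X_k)$. This is a homeomorphism of $\mathbb R^k$ which takes rays to rays. If $a_0\neq0$ and (1.3) is periodic, then so is $T_S$.

**Theorem 2.1.** *Let $k\ge2$, and let $S$ contain $1$ and $k-1$. Then $T_S$ is periodic if and only if $k\le3$.*

The case $S=\{1,\dots,k-1\}$ is due to [CL]. Theorem 2.1 also shows that (1.3), with complex coefficients, is never periodic when $k\ge4$ and $a_0a_1a_{k-1}\ne0$.

In §4 we study the rotation of solutions around the positive fixed point. This supplies the hypotheses needed to apply Theorem 2.1.

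**Theorem 2.2.** *Suppose that (1.3) has nonnegative coefficients and is primitive and periodic. Then $a_1=a_{k-1}>0$. If $k\ge3$, then also $a_0>0$.*

In §5 we combine these results to obtain the main theorem.

**Theorem 2.3.** *The recurrence (1.1) is periodic if and only if it is one of the following, for some integer $\ell\ge1$ and some real $a>0$.*

*(i) $x_{n+\ell}=x_n$, with period $\ell$.*

*(ii) $x_{n+\ell}=a^2/x_n$, with period $2\ell$.*

*(iii) $x_{n+2\ell}=a\,x_{n+\ell}/x_n$, with period $6\ell$.*

*(iv) $x_{n+2\ell}=(a^2+a\,x_{n+\ell})/x_n$, with period $5\ell$.*

*(v) $x_{n+3\ell}=(a^2+a\,x_{n+\ell}+a\,x_{n+2\ell})/x_n$, with period $8\ell$.*

This answers Gasull's question: there are no other examples, in any order. It has the following consequence for individual solutions.

**Theorem 2.4.** *Suppose that the right side of (1.1) depends on $x_n$, and that (1.1) is not listed in Theorem 2.3. Then the initial values of eventually periodic solutions form a set of Lebesgue measure zero.*

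The proof of Theorem 2.2 uses the signs of the coefficients in an essential way. We do not classify the periodic recurrences (1.3) with complex coefficients and arbitrary support, nor the periodic maps $T_S$ for arbitrary $S$.

## 3. Associated Piecewise-Linear Map

We begin with the relation between (1.3) and (2.1), following the idea of [CL]. Here the coefficients may be complex, and periodicity means that $F^{(p)}=I$ as rational maps. For nonnegative coefficients this agrees with the definition in §1.

**Lemma 3.1.** *If $a_0\ne0$ and (1.3) has period $p$, then $T_S^{(p)}=I$.*

**Proof.** Let $(X_n)$ be an integer solution of (2.1), and let $z_0,\dots,z_{k-1},\tau$ be independent indeterminates. Solve (1.3) with $x_n=z_n\tau^{X_n}$ for $0\le n<k$. We claim that each $x_n$ has degree $X_n$ in $\tau$, and that any $k$ consecutive leading coefficients $z_n$ are algebraically independent over $\mathbb C$.

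Assume this for $x_n,\dots,x_{n+k-1}$, and let $M$ be the right side of (2.1). The coefficient of $\tau^M$ on the right side of (1.3) is a nonzero affine form $L$ in $z_{n+1},\dots,z_{n+k-1}$. Hence $x_{n+k}$ has degree $M-X_n=X_{n+k}$ and leading coefficient $z_{n+k}=L/z_n$. The elements $z_{n+1},\dots,z_{n+k}$ generate the same field as $z_n,\dots,z_{n+k-1}$, so the claim follows by induction.

The initial values $x_0,\dots,x_{k-1}$ are algebraically independent, so $(x_n)$ has period $p$. Thus $T_S^{(p)}$ fixes $\mathbb Z^k$. By homogeneity and continuity it fixes $\mathbb R^k$. ∎

Now suppose that $S$ contains $1$ and $k-1$. Give $\mathbb R^k$ the linear coordinates $(\Lambda,D_1,\dots,D_{k-1})$ defined by
$$X_t=\Lambda-D_t\quad(0\le t\le k-1),\qquad D_0=0 .$$
Let $\mathcal C$ be the open sector
$$0<D_1<D_2<\cdots<D_{k-1}<\Lambda/2 .$$
The ray through $(1,\dots,1)$ lies on its boundary. The computation below also shows that this ray has period $3k-1$.

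For $1\le t\le k-1$ set
$$\pi(t)=t-k+\min\{i\in S:\ i\ge k-t\}.$$
Then $0\le\pi(t)<t$, and $\pi(t)=0$ exactly when $k-t\in S$. Define a linear map $N$ recursively by
$$\Lambda'=\Lambda,\qquad D'_0=0,\qquad D'_t=D_t+D'_{\pi(t)}.\tag{3.1}$$
It is triangular with ones on the diagonal.

**Lemma 3.2.** *If $X$ and $NX$ both lie in $\mathcal C$, then $T_S^{(3k-1)}(X)=NX$.*

**Proof.** We follow the solution through three blocks.

The terms $X_0,\dots,X_{k-1}$ are positive and decreasing. By induction on $n$, for $0\le n\le k-2$ the maximum in (2.1) is $X_{n+1}$, because $1\in S$ and the new terms are negative. For $n=k-1$ the maximum is $0$. This gives
$$X_{k+t}=D_t-D_{t+1}<0\quad(0\le t\le k-2),\qquad X_{2k-1}=D_{k-1}-\Lambda<0 .$$

For $n=k$ the maximum is again $0$. For $k<n\le 2k-1$ it is $X_{n+k-1}$, because $k-1\in S$ and the new terms are positive and increasing. This gives
$$X_{2k+t}=D_{t+1}\quad(0\le t\le k-2),\qquad X_{3k-1}=\Lambda .$$

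Finally we show by induction that $X_{3k-1+t}=\Lambda-D'_t$ for $1\le t\le k-1$. Take $n=2k-1+t$, so that $X_n=D_t$. If $i<k-t$, then $X_{n+i}\le D_{k-1}<\Lambda/2$. If $i\ge k-t$, then
$$X_{n+i}=\Lambda-D'_{t+i-k}>\Lambda/2,$$
and these values decrease as $i$ increases. The maximum over $i\in S$ is therefore $\Lambda-D'_{\pi(t)}$. Subtracting $D_t$ gives $\Lambda-D_t'$. ∎

So the return map is either the identity or a shear. We use the following theorem of Newman [Ne]: *a periodic homeomorphism of a connected manifold which fixes every point of a nonempty open set is the identity.*

**Proof of Theorem 2.1.** If $k\le3$, then $S=\{1,\dots,k-1\}$, and $T_S$ is periodic by Lemma 3.1 and Example 3.1 below.

Conversely, suppose that $T_S^{(p)}=I$. Let $X$ have coordinates $\Lambda=R^k$ and $D_t=R^t$ for $1\le t\le k-1$. The coordinate $D_t$ of $N^qX$ is a monic polynomial in $R$ of degree $t$. So for $R$ large, $N^qX\in\mathcal C$ for all $0\le q\le p$. Lemma 3.2 then gives
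$$N^pX=T_S^{(p(3k-1))}(X)=X .$$
If $\pi(t)>0$ for some $t$, then (3.1) shows that the coordinate $D_t$ increases strictly at each of these $p$ steps. This is impossible. Hence $S=\{1,\dots,k-1\}$ and $N=I$. Thus $T_S^{(3k-1)}$ is the identity on $\mathcal C$, and by Newman's theorem it is the identity everywhere.

Suppose now that $k\ge4$. Consider the sequence of period $2k$ which repeats the block
$$1,\ 0,\ \underbrace{1,\dots,1}_{k-2},\ 0,\ 1,\ \underbrace{0,\dots,0}_{k-2}.$$
It has $X_n+X_{n+k}=1$, and any $k-1$ consecutive terms include a $1$. So it solves (2.1). It must then have both periods $2k$ and $3k-1$, and hence the period $3\cdot2k-2(3k-1)=2$. But $X_1=0$ and $X_3=1$, a contradiction. ∎

We record the classical cycles, and the smallest case in which the shear occurs.

**Example 3.1.** *The last three recurrences in (1.2) have periods 6, 5 and 8.*

**Proof.** Direct substitution gives the cycles
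$$x,\ y,\ \frac yx,\ \frac1x,\ \frac1y,\ \frac xy;\qquad\qquad x,\ y,\ \frac{1+y}x,\ \frac{1+x+y}{xy},\ \frac{1+x}y;$$
$$x,\ y,\ z,\ \frac{1+y+z}x,\ \frac{w}{xy},\ \frac{(1+x+y)(1+y+z)}{xyz},\ \frac{w}{yz},\ \frac{1+x+y}z,$$
where $w=1+x+y+z+xz$. ∎

**Example 3.2.** *For $k=4$ and $S=\{1,3\}$, the map $N$ replaces $D_2$ by $D_2+D_1$ and fixes the other coordinates.*

Here $\pi(1)=\pi(3)=0$ and $\pi(2)=1$. The shear is visible in the solution
$$100,\,99,\,97,\,90,\,-1,\,-2,\,-7,\,-90,\,1,\,3,\,10,\,100,\,99,\,96,\,90,\dots$$

## 4. Rotation at the Fixed Point

Throughout this section (1.3) has nonnegative coefficients, nonempty support, and period $p$. Let $\bar x$ be the positive root of $\bar x^2=a_0+\bar x\sum a_i$, and put
$$c_i=a_i/\bar x,\qquad \epsilon=a_0/\bar x^2=1-\sum c_i,\qquad \chi(z)=1+z^k-\sum c_iz^i .$$
Then $\epsilon\ge0$ and $\chi(1)=1+\epsilon$. The substitution $x_n=\bar x(1+y_n)$ turns (1.3) into
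$$(\chi(E)y)_n=-y_ny_{n+k}.\tag{4.1}$$
Let $W$ be the $k$-dimensional space of complex sequences $(\xi_n)_{n\in\mathbb Z}$ with $\chi(E)\xi=0$.

**Lemma 4.1.** *The roots of $\chi$ are simple and are $p$-th roots of unity. One has $c_i=c_{k-i}$, and every root $\lambda$ satisfies $\operatorname{Re}\lambda^k\le-\frac12$.*

**Proof.** The derivative of $F$ at the fixed point is the companion matrix of $\chi$, and its $p$-th power is $I$. Its minimal polynomial $\chi$ therefore divides $z^p-1$. Since $\chi$ is real, its set of roots is closed under $\lambda\mapsto\bar\lambda=\lambda^{-1}$. The monic polynomials $\chi(z)$ and $z^k\chi(1/z)$ then have the same roots, so they are equal. Finally $|1+\lambda^k|\le\sum c_i\le1$, which gives the inequality. ∎

The arguments of the roots are the rotation angles of small oscillations. For a periodic map they cannot vary with the amplitude. The next lemma expresses this fact, and it is the main tool for Theorem 2.2. Set
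$$\gamma=\frac1{\chi(1)},\qquad \alpha(\lambda,\mu)=-\frac{\lambda^k+\mu^k}{\chi(\lambda\mu)} .$$

**Lemma 4.2.** *Let $\lambda,\mu$ be roots of $\chi$, and write $u=\lambda^k$, $v=\mu^k$.*

*(i) $\chi(\lambda\mu)\ne0$, so that $\alpha(\lambda,\mu)$ is defined.*

*(ii) One has*
$$\big(\alpha(\lambda,\mu)-\gamma\big)\Big(uv+\frac1v\Big)+\big(\alpha(\lambda,\mu^{-1})-\gamma\big)\Big(\frac uv+v\Big)=0.\tag{4.2}$$

*(iii) If $u+u^{-1}\ne v+v^{-1}$, then*
$$\chi(\lambda\mu)+\chi(1)(\lambda^k+\mu^k)=0.\tag{4.3}$$

**Proof.** Let $\lambda_1,\lambda_2,\lambda_3$ be roots of $\chi$, not necessarily distinct. Solve (4.1) with initial values
$$y_n=t_1\lambda_1^n+t_2\lambda_2^n+t_3\lambda_3^n\qquad(0\le n<k).$$
Since $F^{(p)}=I$ as rational maps, for small complex $t_j$ the solution has period $p$ and is holomorphic in $(t_1,t_2,t_3)$. Let $y^{j}$, $y^{jl}$ (for $j\neq l$) and $y^{123}$ be the coefficients of $t_j$, $t_jt_l$ and $t_1t_2t_3$. These are sequences of period $p$, and $y^j_n=\lambda_j^n$. With $Q(\xi,\eta)_n=\xi_n\eta_{n+k}+\xi_{n+k}\eta_n$, equation (4.1) gives
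$$\chi(E)y^{jl}=-Q(y^j,y^l),\tag{4.4}$$
$$\chi(E)y^{123}=-Q(y^{12},y^3)-Q(y^{13},y^2)-Q(y^{23},y^1).\tag{4.5}$$

A sequence of period $p$ is uniquely a combination of the modes $(\zeta^n)$ with $\zeta^p=1$, and $\chi(E)$ multiplies such a mode by $\chi(\zeta)$. So the right sides of (4.4) and (4.5) contain no mode for which $\zeta$ is a root of $\chi$.

(i). We have $Q((\lambda^n),(\mu^n))=(u+v)\,((\lambda\mu)^n)$, and $\operatorname{Re}(u+v)\le-1$ by Lemma 4.1. By (4.4), $\lambda\mu$ is not a root.

(ii). It follows from (4.4) that
$$y^{jl}_n=\alpha(\lambda_j,\lambda_l)(\lambda_j\lambda_l)^n+h^{jl}_n,\qquad h^{jl}\in W .$$
The terms $h^{jl}$ contribute to (4.5) only modes that are products of two roots. By (i), none of these is a root.

Take $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,\mu,\mu^{-1})$. The vanishing of the mode $(\lambda^n)$ in (4.5) reads
$$\alpha(\lambda,\mu)\Big(uv+\frac1v\Big)+\alpha(\lambda,\mu^{-1})\Big(\frac uv+v\Big)+\alpha(\mu,\mu^{-1})(1+u)=0 .$$
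Now $\alpha(\mu,\mu^{-1})=-\gamma(v+v^{-1})$, and
$$(v+v^{-1})(1+u)=\Big(uv+\frac1v\Big)+\Big(\frac uv+v\Big).$$
This gives (4.2).

(iii). The function $\alpha$ is symmetric. Also $\alpha(\lambda^{-1},\mu^{-1})=\alpha(\lambda,\mu)$, because $\chi(z)=z^k\chi(1/z)$. Interchanging $\lambda$ and $\mu$ in (4.2) therefore yields
$$\big(\alpha(\lambda,\mu)-\gamma\big)\Big(uv+\frac1u\Big)+\big(\alpha(\lambda,\mu^{-1})-\gamma\big)\Big(\frac vu+u\Big)=0 .$$
This equation and (4.2) form a homogeneous linear system, with determinant
$$\Big(uv+\frac1v\Big)\Big(\frac vu+u\Big)-\Big(\frac uv+v\Big)\Big(uv+\frac1u\Big)=(u-1)(v-1)\Big(u+\frac1u-v-\frac1v\Big).$$
By Lemma 4.1 and the hypothesis, this is nonzero. Hence $\alpha(\lambda,\mu)=\gamma$, which is (4.3). ∎

We now restate (4.3) without reference to the roots. On $W$ define the operator $K=E^k+E^{-k}$ and the symmetric bilinear form
$$H(\xi,\eta)=\sum c_i\xi_i\eta_i-(\xi_0+\xi_k)(\eta_0+\eta_k)-\epsilon(\xi_0\eta_k+\xi_k\eta_0).$$
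Let $W_0$ be its radical, the set of $\xi\in W$ with $H(\xi,\eta)=0$ for all $\eta\in W$.

**Lemma 4.3.** *One has $H(K\xi,\eta)=H(\xi,K\eta)$ on $W$. In particular, $K$ maps $W_0$ into itself.*

**Proof.** The modes $(\lambda^n)$, with $\lambda$ a root of $\chi$, form a basis of $W$. They are eigenvectors of $K$ with eigenvalues $\lambda^k+\lambda^{-k}$. Moreover
$$H((\lambda^n),(\mu^n))=-\chi(\lambda\mu)-\chi(1)(\lambda^k+\mu^k).$$
By (4.3), modes with different eigenvalues are orthogonal for $H$. ∎

**Proof of Theorem 2.2.** Let $m=\min S$. By Lemma 4.1 the set $S$ is symmetric under $i\mapsto k-i$, so $\max S=k-m\ge m$. Define numbers $r_t\ge0$ by
$$\sum_{t\ge0}r_tz^t=\Big(1-\sum c_iz^i\Big)^{-1}.$$
For $t\ge1$ we have $r_t>0$ exactly when $t$ is a sum of elements of $S$. Also $r_t\ge c_t$ for $1\le t\le k-1$, with equality for $t<2m$.

Let $e\in W$ have $e_0=-1$ and $e_1=\cdots=e_{k-1}=0$, so that $e_k=1$. The sequence $(-e_{k-n})$ lies in $W$ and has the same initial values, so $e_{k-n}=-e_n$. The recurrence for $e$ can be written
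$$e_{k+t}=\sum c_ie_{k+t-i}-e_t .\tag{4.6}$$
It follows that $e_{k+t}=r_t$ and $e_{-t}=-r_t$ for $0\le t\le k-1$. Setting $g=Ke$, we obtain
$$g_t=r_t-r_{k-t}\qquad(1\le t\le k-1).\tag{4.7}$$
We also note that
$$H(\xi,e)=\epsilon(\xi_k-\xi_0).\tag{4.8}$$

We claim that
$$r_t=0\qquad\text{for } k-m<t<k.\tag{4.9}$$
Let $0<j<m$. The sequence $E^{-j}e$ vanishes on $S\cup\{k\}$, and its value at $0$ is $-r_j=0$. So it lies in $W_0$. By Lemma 4.3, $E^{-j}g\in W_0$. There are two cases.

*Case 1: $\epsilon>0$.*

By (4.8) we have $g_{k-j}=g_{-j}$. The left side is $r_{k-j}$, by (4.7). The right side is $e_{k-j}+e_{-k-j}=-e_{2k+j}$. Since every $i\in S$ exceeds $j$, equation (4.6) gives
$$e_{2k+j}=\sum_{i\in S}c_ir_{k+j-i}-r_j=\sum_{i\in S}c_ir_{k+j-i}\ge0 .$$
Hence $r_{k-j}=0$.

*Case 2: $\epsilon=0$.*

Now $\sum c_i=1$, and for real $\xi\in W$,
$$H(\xi,\xi)=\sum c_i\xi_i^2-\Big(\sum c_i\xi_i\Big)^2 .$$
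This is a variance, so every real element of $W_0$ is constant on $S$. In particular $g_{m-j}=g_{k-m-j}$. By (4.7),
$$g_{m-j}=-r_{k-m+j},\qquad g_{k-m-j}=r_{k-m-j}-r_{m+j}\ge c_{k-m-j}-c_{m+j}=0 .$$
Hence $r_{k-m+j}=0$.

This proves (4.9) in both cases.

Let $i\in S$. The progression $i,\ i+m,\ i+2m,\dots$ consists of sums of elements of $S$, and it meets the interval $(k-m,k]$. By (4.9) it does so at $k$. Thus $i\equiv k\pmod m$ for every $i\in S$. Taking $i=m$ shows that $m$ divides $k$, and then that $m$ divides every element of $S$. Primitivity gives $m=1$, so $a_1=a_{k-1}>0$.

Finally suppose that $a_0=0$. Then $e\in W_0$ by (4.8), so $g\in W_0$ and $g$ is constant on $S$. Thus $g_1=g_{k-1}$, which by (4.7) means $r_{k-1}=r_1=c_1$. For $k\ge3$ this contradicts
$$r_{k-1}\ge c_{k-1}+c_1^{\,k-1}>c_1 .$$
So $a_0>0$ when $k\ge3$. ∎

## 5. Periodic Recurrences

We first reduce (1.1) to (1.3). This step and the symmetry in Lemma 4.1 are standard, compare [CGM1].

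**Lemma 5.1.** *A periodic recurrence (1.1) is either $x_{n+k}=x_n$, or has the form (1.3) with nonnegative coefficients.*

**Proof.** The map $F$ is a bijection of the orthant. So for fixed positive $x_1,\dots,x_{k-1}$, the function
$$x_0\longmapsto x_k=\frac{U+A_1x_0}{V+B_1x_0}$$
is a monotone bijection of $(0,\infty)$. Here $U$ and $V$ are affine forms in $x_1,\dots,x_{k-1}$ with nonnegative coefficients, and such a form vanishes at a positive point only if it vanishes identically.

We compare the limits at $0$ and $\infty$. If the function decreases, then $A_1=0$ and $V=0$, and we obtain (1.3). If it increases, then $B_1=0$ and $U=0$, and we obtain
$$x_{n+k}=\frac{x_n}{b_0+\sum b_ix_{n+i}},\qquad b_i\ge0 .$$

Suppose that $\sum b_i>0$. If $b_0\ge1$, then always $x_{n+k}<x_n$, which excludes periodicity. If $b_0<1$, there is a fixed point with $\bar x=(1-b_0)/\sum b_i$. Its characteristic polynomial $z^k+\bar x\sum b_iz^i-1$ is negative at $0$ and positive at $1$. So it has a root in $(0,1)$, which again excludes periodicity. Hence $b_1=\cdots=b_{k-1}=0$, and then $b_0=1$. ∎

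**Proof of Theorem 2.3.** The recurrences (i)–(v) are obtained from (1.2) by rescaling and interleaving, so they are periodic.

For the converse, by Lemma 5.1 we need only treat (1.3). If $S$ is empty we have (ii). Otherwise let $\ell=\gcd(S\cup\{k\})$. The subsequences along the residue classes modulo $\ell$ are independent solutions of a primitive recurrence of order $k/\ell$, which is also periodic. So we may assume that $\ell=1$.

By Theorem 2.2 we have $a_1=a_{k-1}=a>0$. If $a_0=0$, the same theorem gives $k=2$, which is (iii). If $a_0>0$, then Lemma 3.1 and Theorem 2.1 give $k\le3$. It remains to show that $a_0=a^2$. With $c=a/\bar x$, this says $\epsilon=c^2$.

*Case 1: $k=2$.*

Here $\chi(z)=z^2-cz+1$ and $\epsilon=1-c>0$. Let $\lambda$ be a root and $u=\lambda^2$, and put $w=u+u^{-1}=c^2-2$. Note that $u\ne-1$. We apply (4.2) with $\mu=\lambda$, using
$$u^2+u^{-1}=(1+u)(w-1),\qquad \alpha(\lambda,\lambda^{-1})=-w\gamma .$$
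The result is $(w-1)\,\alpha(\lambda,\lambda)=2w\gamma$. Now
$$\gamma=\frac1{2-c},\qquad \alpha(\lambda,\lambda)=\frac{-2}{w-c}=\frac2{(2-c)(1+c)} .$$
Thus $c^2-3=(c^2-2)(1+c)$, that is, $(c-1)(c^2+c-1)=0$. Since $c<1$ we get $c^2=1-c=\epsilon$. This is (iv).

*Case 2: $k=3$.*

Here $\chi(z)=(z+1)(z^2-(1+c)z+1)$ and $\epsilon=1-2c>0$. Let $\lambda$ be a root of the quadratic factor, so that $\lambda\neq\pm1$. Then $1+\lambda^3=c\lambda(1+\lambda)\ne0$, so (4.3) applies with $\mu=-1$. It gives $\chi(-\lambda)=\chi(1)(1-\lambda^3)$. Using $\lambda^2+1=(1+c)\lambda$, this becomes
$$2(1+c)\,\lambda(1-\lambda)=2(1-c)(2+c)\,\lambda(1-\lambda).$$
Hence $c^2=1-2c=\epsilon$. This is (v). ∎

**Proof of Theorem 2.4.** The set in question is the union, over $q\ge0$ and $p\ge1$, of the solution sets of $F^{(q+p)}(x)=F^{(q)}(x)$. If it has positive measure, then one of these rational equations holds identically. Then $F^{(p)}$ is the identity on the image of $F^{(q)}$.

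The Jacobian of $F$ is $\pm\,\partial x_k/\partial x_0$, a nonzero rational function. So $F$ takes each nonempty open set to a set with nonempty interior, and the image of $F^{(q)}$ has nonempty interior. It follows that $F^{(p)}=I$, contrary to Theorem 2.3. ∎
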